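\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}{Result}
\newcommand{\eps}{\epsilon}
\newcommand{\tOm}{\widetilde\Omega}
\DeclareMathOperator{\vol}{vol}

\title{The Optimal Exponent for Decompositions of Triangle-Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta, Roughgarden, and Seshadhri proved that a graph of triangle density $\eps$ has disjoint radius $2$ clusters, each of edge and triangle density $\Omega(\eps^4)$, that hold an $\Omega(\eps^4)$ fraction of its triangles. We show that the right exponent is $5/2$. More generally, for $0\le\alpha\le1/2$ one can have density $\eps^{3-\alpha}$ and an $\eps^{2+\alpha}$ fraction of the triangles, up to factors polylogarithmic in $1/\eps$. Examples from finite geometry show that this whole trade-off is optimal up to such factors.
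\end{abstract}

\section{Introduction}

How much cluster structure do triangles force? Gupta, Roughgarden, and Seshadhri~\cite{GRS} proposed to study social networks through one assumption, that many two-hop paths close into triangles. They showed that this assumption yields a decomposition into dense clusters with polynomial losses, and asked whether their density bounds can be improved. We determine the best possible exponent in their theorem.

\subsubsection*{Triangle-Dense Graphs and Tightly-Knit Families}

Let $t(G)$ and $w(G)$ count the triangles and the wedges (two-hop paths) of a graph $G$. The following definitions are from~\cite{GRS}.

\begin{definition}[Triangle Density]
The \emph{triangle density} of $G$ is $3t(G)/w(G)$, or $0$ if $w(G)=0$. If it is at least $\eps$, then $G$ is \emph{$\eps$-triangle dense}.
\end{definition}

\begin{definition}[Tightly-Knit Family]
Disjoint vertex sets form a \emph{$\rho$-tightly-knit family} if each set $S$ induces a subgraph with radius at most $2$, at least $\rho\binom{|S|}{2}$ edges, and triangle density at least $\rho$.
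\end{definition}

The \emph{coverage} of a family is the fraction of the triangles of $G$ that lie inside its sets. The main theorem of~\cite{GRS} gives every $\eps$-triangle dense graph an $f(\eps)$-tightly-knit family of coverage $f(\eps)$, with $f(\eps)=\Omega(\eps^4)$.

\subsubsection*{Our Results: Matching Bounds}

We write $\tOm(x)$ for a quantity that is at least $cx/\log^C(2/\eps)$, with absolute constants $c,C>0$.

\begin{result}[Decomposition Theorem]\label{res:main}
For every $\alpha\in[0,1/2]$, every $\eps$-triangle dense graph has an $\tOm(\eps^{3-\alpha})$-tightly-knit family of coverage $\tOm(\eps^{2+\alpha})$. In particular, one can take $f(\eps)=\tOm(\eps^{5/2})$.
\end{result}

\begin{result}[Optimality]\label{res:lower}
There is a constant $C$ such that the following hold for all small $\eps>0$.
\begin{enumerate}
\item[(i)] In some $\eps$-triangle dense graph, every $\rho$-tightly-knit family with $\rho\ge C\eps^3$ has coverage $O(\eps^{5/2}+\eps^5/\rho)$. In particular, $f(\eps)=O(\eps^{5/2})$ is necessary.
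\item[(ii)] In some $\eps$-triangle dense graph, every family of disjoint sets of radius at most $2$ has coverage $O(\eps^2\log(1/\eps))$.
\end{enumerate}
\end{result}

Thus, whenever $\rho$ is below $\eps^{5/2}$ by a suitable polylogarithmic factor, the best coverage that can be guaranteed is $\min\{\eps^2,\eps^5/\rho\}$, up to polylogarithmic factors. None of these factors depends on the size or the degrees of the graph.

\subsection{Discussion}

\paragraph{Earlier Work.}
The theorem of~\cite{GRS} is surveyed in~\cite{RS}. The closest later bound that we know is due to Gupta, Hirvonen, Korhonen, Studen\'y, and Suomela~\cite{GHKSS}. They consider tripartite graphs with parts of size $n$ and degree at most $d$ between parts, and show that $\eps d^2n$ triangles force $3d$ vertices that span $\Omega(\eps^4d^3)$ triangles. Basu, Bera, and Seshadhri~\cite{BBS} prove a degree-weighted decomposition theorem, also with polynomial losses. The papers~\cite{BPQ,BS} use related procedures to recover triangle-rich subgraphs. We are not aware of an earlier bound like Result~\ref{res:lower}.

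\paragraph{Borrowed Tools.}
From~\cite{GRS} we take the plan of removing one cluster at a time, and the cluster formed by a neighborhood together with vertices that close triangles on it. We count with entropy on nearly uniform sets, following Alon, Newman, Shen, Tardos, and Vereshchagin~\cite{ANSTV}. Adding conditionally independent copies of variables is the device of Zhang and Yeung~\cite{ZY}. The sampling lemma in \S\ref{sec:lower} uses fingerprints in the manner of Kleitman and Winston~\cite{KW}, and is similar in spirit to bounds for random submatrices~\cite{RV}.

\paragraph{What Is Not Improved.}
The procedure of~\cite{GRS} is fast, and its analysis gives $\Omega(\eps)$ for edge density taken alone. Our theorem improves the joint density parameter $\rho$ and the coverage. We make no claim about running time, and our power of the logarithm is large.

\section{An informal overview}

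Suppose that all degrees are about $d$ and all edges lie in about $\eps d$ triangles. Start with a neighborhood $N(b)$, and call a vertex an \emph{apex} if it closes a triangle on an edge inside $N(b)$. There can be $d/\eps^2$ apexes, each with only an $\eps^3$ fraction of its triangles based in $N(b)$. This is too little.

We therefore combine $K=\eps^{\alpha-2}$ neighborhoods that share their apexes. Their centers are random neighbors of one vertex $o$. A configuration on six vertices shows that enough apexes lie within two hops of $o$. In the extreme case, after some apexes are discarded at random, the cluster has about $Kd$ vertices, $K\eps d^2$ edges, and $K^2\eps^5d^3$ triangles. This gives edge density $\eps^{3-\alpha}$, and each vertex keeps an $\eps^{2+\alpha}$ fraction of its triangles.

For triangle density we also need the degrees inside the cluster to be at most $\eps^\alpha d$. Clusters are induced subgraphs, so edges that played no part in the construction can violate this. We show that they can do so in only two ways. In each case the offending edges connect a new center to many neighborhoods that overlap even more, and we build the cluster from those instead.

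\section{Constructing the family}

\subsection{Preliminaries}

Fix $\alpha\in[0,1/2]$ and an $\eps$-triangle dense graph $G$. Decreasing $\eps$ if necessary, we assume that it is below a small constant. Let $d_v$ be the degree of $v$, and let $t_v,t_e$ count the triangles on a vertex $v$ or an edge $e$. For a vertex set $S$, let $\vol(S)=\sum_{v\in S}t_v$. Let $e(S)$, $t(S)$, and $Q(S)$ be the number of edges, the number of triangles, and the sum of squared degrees in the subgraph induced by $S$.

Put $L=\log(1/\eps)$. The \emph{exponent} of $x$ is $\lg x=\log_{1/\eps}x$, and the exponent of a set is that of its size. Entropy $H$ and mutual information $I$ are also taken to base $1/\eps$.

\textbf{Convention.} In this section, relations between exponents or entropies hold up to an additive $O(\log L/L)$, which is a factor $L^{O(1)}$ in the underlying counts. The construction of one cluster has a bounded number of steps, so the total error has the same form.

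\begin{definition}
A set $S$ is \emph{extractable} if it contains a triangle, induces a subgraph of radius at most $2$, and satisfies
\[
\lg e(S)\ge2\lg|S|-(3-\alpha),\quad
\lg t(S)\ge\lg Q(S)-(3-\alpha),\quad
\lg t(S)\ge\lg\vol(S)-(2+\alpha).
\]
\end{definition}

A set of tuples is \emph{flat} if, for each set of coordinates, the nonempty fibers of the projection to those coordinates have the same size up to a factor $L^{O(1)}$. Let $U,V$ be subtuples of a uniformly random element of a flat set. We write $[U|v]$ for the set of values of $U$ that occur with $V=v$. By flatness, $[U|v]$ has exponent $H(U|V)$ for \emph{every} value $v$ of $V$.

\subsection{Flattening a graph}

The next lemma is a variant of the uniformization in~\cite{ANSTV}, with a loss that depends only on $\eps$.

\begin{lemma}\label{lem:flat}
Let $F$ be a $2$-connected graph on $r\le10$ vertices. Let $\Omega$ be a set of at least $\eps^{O(1)}nd^{r-1}$ homomorphisms from $F$ to a graph with $n$ vertices and degrees at most $d$. Then $\Omega$ has a flat subset of size at least $L^{-O(1)}|\Omega|$.
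\end{lemma}

\begin{proof}
Deleting a vertex leaves $F$ connected, so each projection to $r-1$ coordinates has at most $nd^{r-2}$ nonempty fibers. Repeatedly delete such fibers of size below $|\Omega|/(2rnd^{r-2})$. The remainder $\Omega_1$ is at least half of $\Omega$. By induction on the number of free coordinates, its fibers over a nonempty coordinate set $A$ have size at least $(\eps^{O(1)}d)^{r-|A|}$. They have size at most $d^{r-|A|}$.

Classify the tuples of $\Omega_1$ by the sizes $s_A$ of their fibers, rounded down to powers of two. There are $L^{O(1)}$ classes; let $\Omega_2$ be the largest. It meets at most $|\Omega_1|/s_A$ fibers over $A$. For all $A$, repeatedly delete from $\Omega_2$ the fibers of size below $s_A|\Omega_2|/(2^{r+1}|\Omega_1|)$. At least half of $\Omega_2$ remains, and it is flat.
\end{proof}

Below, $\{i,j,l\}=\{1,2,3\}$.

\begin{lemma}\label{lem:base}
There is a flat set of ordered triangles of $G$ with the following properties. Let $(A_1,A_2,A_3)$ be uniform on it, and put
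\[
\ell_i=H(A_jA_l|A_i),\qquad h_i=H(A_i|A_jA_l),\qquad D_i=(1+\ell_i)/2.
\]
Every value $v$ of $A_i$ has $\lg t_v=\ell_i$ and $\lg d_v\le D_i$. Every value $e$ of $(A_j,A_l)$ has $\lg t_e=h_i$. For some $n,d$, the set has at least $\eps^{O(1)}nd^2$ elements and lies on $n$ vertices of degree at most $d$, and each $h_i$ is $\lg d-O(1)$.
\end{lemma}

\begin{proof}
Let $c=1/30$. Discard every triangle that has a vertex $v$ with $t_v<c\eps d_v^2$, or an edge $e$ and an endpoint $v$ of $e$ with $t_e<ct_v/d_v$. We lose at most $4c\eps w(G)+3ct(G)\le t(G)/2$ triangles. In a remaining triangle, $c^2\eps d_v\le t_e\le d_v$ whenever $v\in e$. So any one of its degrees determines the other degrees, and its six numbers $t_v,t_e$, up to a factor $\eps^{-O(1)}$.

Order each remaining triangle arbitrarily, and classify it by these six numbers rounded to powers of two. Each vertex and each edge meets $O(L^6)$ classes. Give a class the weight $\sum t_v+\sum t_e$, summed over its vertices and edges. The total weight is $O(L^6t(G))$, so some class has size at least $L^{-O(1)}$ times its weight.

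Let this class have $n$ vertices, and let $d$ be their largest degree in $G$. Each of them has $t_v\ge\eps^{O(1)}d^2$, so Lemma~\ref{lem:flat} applies. In the resulting flat subset, the weight bound shows that the fiber over a vertex $v$ or an edge $e$ has size at least $L^{-O(1)}t_v$ or $L^{-O(1)}t_e$. The upper bounds $t_v$ and $t_e$ are trivial. Finally, $t_v\ge c\eps d_v^2$ gives $\lg d_v\le D_i$.
\end{proof}

Fix these \emph{base triangles}, and call their edges \emph{base edges}. The values of $A_i$ have \emph{type} $i$. A vertex may have several types, but each of our variables $V$ will have a specified type, and $h_V,\ell_V,D_V$ refer to it. Put
\[
h=h_1+h_2+h_3,\qquad \delta_i=\ell_i-h_j-h_l,\qquad \sigma=3-\delta_1-\delta_2-\delta_3.
\]
Then $H(A_j|A_i)=\delta_i+h_j$, which lies between $h_j$ and $D_i$. Hence
\begin{equation}\label{eq:basic}
0\le\delta_i\le1-|h_j-h_l|,\qquad D_i\le1+\min\{h_j,h_l\}.
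\end{equation}
Writing $h_{\max}=\max_i h_i$ and $D_{\max}=\max_i D_i$, we obtain
\begin{equation}\label{eq:max}
3h_{\max}\le h+\sigma,\qquad h_i+D_i+D_{\max}\le h+2.
\end{equation}
For the second bound, order the $h_i$ as $h_{\min}\le h_{\rm mid}\le h_{\max}$. By~\eqref{eq:basic}, $D_{\max}\le1+h_{\rm mid}$ and $h_i+D_i\le1+h_{\min}+h_{\max}$.

We build \emph{configurations}, that is, uniform elements of flat sets of tuples, from $(A_1,A_2,A_3)$ by two operations. Each is followed by Lemma~\ref{lem:flat}.
\begin{itemize}
\item \emph{Restriction} keeps a constant fraction of the tuples. No entropy changes: the number of fibers and their size can only drop, and their product drops by at most $L^{O(1)}$.
\item \emph{Extension} gives each tuple a set of continuations of a common exponent $J$. For the same reason, the old entropies are unchanged, and the new coordinates have entropy $J$ given all the old ones.
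\end{itemize}
Extending by $V'\in[V|U]$ is called \emph{copying $V$ over $U$}. The subtuples of $(U,V')$ then have the same entropies as those of $(U,V)$.

Each extension below adds either a vertex or a triangle, attached to at least two old coordinates. Its exponent is $\lg d-O(1)$ per new coordinate, and we never use more than ten coordinates. So Lemma~\ref{lem:flat} always applies.

\subsection{Clusters from one neighborhood}

For each $i$, copy $A_i$ over $(A_j,A_l)$ to get $A_i'$. With indices modulo $3$, define
\[
g_i=I(A_i;A_i'|A_{i+1}),\qquad \gamma_i=H(A_i|A_i')-h_i=H(A_i'|A_i)-h_i.
\]
Both are nonnegative. The chain rule gives
\[
H(A_3|A_3')\le H(A_3|A_3'A_1)+I(A_2;A_1|A_3')+I(A_3;A_1|A_2A_3')
\le(\delta_1+h_3-g_3)+\delta_3+\delta_2.
\]
The other indices are the same, so
\begin{equation}\label{eq:gamma}
\gamma_i\le3-\sigma-g_i.
\end{equation}

\begin{lemma}\label{lem:one}
If $h_i\le1+\alpha$ or $\gamma_i\le2+\alpha$ for some $i$, then $G$ has an extractable set.
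\end{lemma}

\begin{proof}
Say $i=1$. Fix a value $b$ of $A_1$, and let $P=[A_2|b]\cup[A_3|b]$. If $h_1\le1+\alpha$, let $R=\emptyset$. Otherwise let $R$ be a uniformly random subset of $[A_1'|b]$ of proportion $\eps^{1+\alpha}$, with its size rounded up. Then $0\le\lg|R|\le h_1+\min\{1,2-\sigma-\alpha\}$.

The set $S=\{b\}\cup P\cup R$ has radius at most $2$. In both cases flatness gives
\[
\lg t(S)\ge\ell_1+h_1-1-\alpha=h+\delta_1-1-\alpha.
\]
Since $[A_j|b]$ has exponent $\delta_1+h_j$, we have $\lg\vol(S)\le h+\delta_1+1$. Also $\lg e(S)\ge\ell_1$, while $2\lg|P|\le1+\ell_1$ and, by~\eqref{eq:max}, $2\lg|R|\le2h_1+3-\sigma-\alpha\le\ell_1+3-\alpha$.

It now suffices to show $\lg\mathbf E\,Q(S)\le h+\delta_1+1$. The contribution of $b$ has exponent at most $2D_1=1+\ell_1$. For the rest, charge each edge the degrees of its endpoints other than $b$.
\begin{itemize}
\item The edges inside $P\cup\{b\}$ have exponent at most $\ell_1$, and each charge has exponent at most $1+h_1$ by~\eqref{eq:basic}.
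\item The edges between $[A_j|b]$ and $R$ have expected total charge of exponent at most $\delta_1+h_j+D_j-1-\alpha+D_{\max}$.
\item For the edges inside $R\cup\{b\}$, the corresponding bound is $(1+h_1)+2D_1-1-\alpha$.
\end{itemize}
By~\eqref{eq:max}, each total is at most $h+\delta_1+1$.
\end{proof}

By Lemma~\ref{lem:one} and~\eqref{eq:gamma}, we may assume from now on that, for all $i$,
\begin{equation}\label{eq:assume}
h_i\ge1+\alpha,\qquad\gamma_i\ge2+\alpha,\qquad\sigma\le1-\alpha,\qquad\delta_i\ge1-\sigma\ge\alpha.
\end{equation}

\subsection{Clusters from many neighborhoods}

A \emph{frame} is a list $(O,B,X,Y,Z)$ of coordinates of a configuration such that:
\begin{itemize}
\item $O$ is adjacent to $B$;
\item after renumbering the types, $(B,Y,Z)$ and $(X,Y,Z)$ are base triangles of types $(1,2,3)$;
\item either $X=B$, or some coordinate $C$ is adjacent to $X$ and joined to $O$ by a base edge.
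\end{itemize}
Put $M=I(B;YZ|O)$ and $\Delta=\ell_1-H(YZ|OB)\ge0$.

\textbf{The sampling procedure.} The parameters are $k\ge0$ and \emph{rates} $r_X,r_Y,r_Z\ge0$. Fix a value $o$ of $O$. Draw $\lceil\eps^{-k}\rceil$ independent uniform vertices $b_m$ from $[B|o]$. For each $V\in\{X,Y,Z\}$, give every vertex an independent coin that succeeds with probability $\eps^{r_V}$. Let $P_V$ consist of the vertices of $\bigcup_m[V|o,b_m]$ whose coin succeeds. Its expected size has exponent at most
\[
n_V=\min\{H(V|O),\,H(V|OB)+k\}-r_V.
\]

\begin{lemma}\label{lem:extract}
Take a frame, parameters as above, and a number $u$. Put
\[
a=\max\{u,2\},\qquad W=a+h+2-2\alpha,\qquad J_V=(W-n_V)/2.
\]
Declare each of $X,Y,Z$ \emph{small} or \emph{large}, where a small $V$ must have $n_V\le1+h_V$. Then $G$ has an extractable set, provided that:
\begin{enumerate}
\item[(a)] $2-\alpha\le u\le3-\alpha-\sigma-\Delta$ and $k\le\min\{I(B;XYZ|O),1+h_1\}$, and if $X$ is large then $M\ge u-\delta_1$;
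\item[(b)] $n_V\le u+h_V$ for $V\in\{X,Y,Z\}$;
\item[(c)] $H(XYZ|OB)+k-r_X-r_Y-r_Z\ge a+h-1-\alpha$;
\item[(d)] for each large $U$, either $r_U\ge\alpha$, or for every $V\in\{X,Y,Z\}$ and every value $(o,b,v)$ of $(O,B,V)$,
\[
\lg|N(v)\cap[U|o,b]|\le J_V\quad\text{and}\quad\lg|N(v)\cap[U|o]|+k-I(B;U|O)\le J_V.
\]
\end{enumerate}
\end{lemma}

We note for later use that (b) alone implies
\begin{equation}\label{eq:J}
J_V\ge1-\alpha+(h-h_V)/2\ge D_V-\alpha\ge0.
\end{equation}

\begin{proof}
We find a set $S$ of radius at most $2$ and the required edge density, with
\begin{equation}\label{eq:goal}
\lg t(S)\ge a+h-1-\alpha,\qquad\lg\vol(S)\le a+h+1,\qquad\lg Q(S)\le W.
\end{equation}
Such a set is extractable. By (a), the left side of (c) is at most $n_V+\ell_V$, so $n_V\ge0$.

\emph{Triangles.} Run the sampling procedure. A pair $(m,T)$ is \emph{present} if $T\in[XYZ|o,b_m]$ and the three coins of $T$ succeed. The expected number of present pairs has as its exponent the left side of (c). Condition on $b_m$ and on the presence of $(m,T)$. We have the following bounds on conditional expectations.
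\begin{itemize}
\item The number of $m'$ with $T\in[XYZ|o,b_{m'}]$ has exponent $0$. Indeed, each $m'\ne m$ qualifies with probability of exponent $-I(B;XYZ|O)\le-k$.
\item Each $|P_V|$ has exponent at most $n_V$.
\item For large $U$, the number of neighbors in $P_U$ of the $V$-vertex of $T$ has exponent at most $J_V$. If $r_U\ge\alpha$, this follows from~\eqref{eq:J}. Otherwise, the first inequality in (d) bounds the contribution of $b_m$, and the second bounds that of the other samples.
\end{itemize}
By Markov's inequality, all these bounds hold simultaneously, up to a constant factor, with conditional probability at least $1/2$. Call the pair \emph{good} in that event. Fix an outcome with at least the expected number of good pairs, and let $S$ consist of the vertices of their triangles. The first two bounds of~\eqref{eq:goal} follow from (c) and (b). The vertices that come from large coordinates induce a subgraph with $\lg Q\le\max_V(n_V+2J_V)=W$.

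\emph{Small coordinates and radius.} Suppose that adding vertices to a set creates $\eps^{-x}$ new edges. Then the new $Q$ is at most twice the old one plus a term of exponent $x+D_{\max}$. Call a set of type $i$ vertices \emph{cheap} if its exponent is at most $1+h_i$. By~\eqref{eq:max}, adding a cheap set contributes a term of exponent at most $h+3\le W$ to $Q$. Its volume has exponent at most $h+2$.

The vertices from each small coordinate form a cheap set, so $S$ satisfies~\eqref{eq:goal}. Now add the cheap sets $\{o\}$, $\{b_m\}$, and, if $X\ne B$, $[C|o]$. Then~\eqref{eq:goal} still holds, and every vertex is within two hops of $o$ inside $S$.

\emph{Edges.} Let $\kappa=\min\{u-\delta_1,M\}$, $u'=\kappa+\delta_1$, and $s=\max\{u',1\}+h_{\max}$. We have $\lg|S|\le s$. This follows from (b) if $u'=u$. Otherwise $X$ is small, and $n_V\le H(V|O)\le M+\delta_1+h_V$ for $V=Y,Z$.

Draw $\lceil\eps^{-\kappa}\rceil$ further vertices $b$ from $[B|o]$. Since $\kappa\le M$, each edge of $[YZ|o]$ lies in one of the sets $[YZ|o,b]$ with probability of exponent $\kappa-M$. So for some choice these sets contain a number of distinct edges of exponent at least $\kappa+\ell_1-\Delta$. Since $\delta_1\le u'\le u$ and $2-\delta_1\le2-\alpha\le u$,
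\[
2s-(\kappa+\ell_1-\Delta)=\max\{u',2-u'\}+(2h_{\max}-h_2-h_3)+\Delta\le u+\sigma+\Delta\le3-\alpha.
\]
Add the new vertices $b$, which form a cheap set because $\kappa\le2\le1+h_1$. Then add the vertices of their sets $[Y|o,b]$ and $[Z|o,b]$ one at a time. Stop when $\lg e(S)\ge2s-(3-\alpha)$ or when none remain. Either way this inequality holds at the end, up to our convention.

The size exponent stays at most $s$, the radius stays at most $2$, and the added volume has exponent at most $a+h+1$. The last vertex added is a cheap set. The earlier ones contribute to $Q$ a term of exponent at most
\[
2s-(3-\alpha)+D_{\max}\le2u+3h_{\max}-2+\alpha\le u+h+1\le W,
\]
by (a), \eqref{eq:max}, and $\alpha\le1/2$.
\end{proof}

\subsection{Finding an extractable set}

\begin{theorem}\label{thm:single}
Every $\eps$-triangle dense graph has an extractable set.
\end{theorem}

The proof occupies this subsection. We keep assumption~\eqref{eq:assume}. Rotate the types so that $g_2\ge g_3$, and write
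\[
(B,C,Z,Y,O)=(A_1,A_2,A_3,A_2',A_3'),\qquad\gamma=\gamma_3.
\]
Copy $B$ over $(C,Y,Z)$ to get $X$. Then $B,C,X,Y$ is the rim of a wheel with hub $Z$, and $O$ closes a triangle on the rim edge $BC$. All five triangles are base triangles, so $(O,B,X,Y,Z)$ is a frame.

\begin{claim}\label{clm:wheel}
This frame has $\Delta=g_3$ and $I(B;Z|O)=\gamma-\delta_1+g_3$. Moreover,
\[
H(XYZ|OB)\ge h+\delta_1-\delta_3,\qquad H(X|O)-H(XYZ|OB)\le\delta_2+2\delta_3+h_1-h-g_2.
\]
\end{claim}

\begin{proof}
The first two statements follow from $H(Z|OB)=\delta_1+h_3-g_3$, $H(Y|OBZ)=h_2$, and $H(Z|O)=h_3+\gamma$. The entropy of $X$ given all other coordinates is
\[
H(B|CYZ)=H(BCY|Z)-H(CY|Z)=(\ell_3+h_2)-(2\delta_3+2h_2-g_2)=h_1-\delta_3+g_2.
\]
The chain rule now gives $H(XYZ|OB)\ge h+\delta_1-\delta_3+g_2-g_3$ and $H(XYZ|OBC)=h-\delta_3+g_2$. Finally,
\begin{align*}
H(X|O)&\le H(X|C)+I(B;C|O)+I(XYZ;C|OB)\\
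&=(\delta_2+h_1)+\delta_3+H(XYZ|OB)-(h-\delta_3+g_2).\qedhere
\end{align*}
\end{proof}

Set $u=3-\alpha-\sigma-g_3$ and $k=u-\delta_1$. By~\eqref{eq:gamma} and~\eqref{eq:assume}, $u\ge\gamma-\alpha\ge2$.

Suppose first that $I(B;Y|O)\le k+\alpha$. Apply Lemma~\ref{lem:extract} to the frame $(O,B,B,Y,Z)$ with this $u$, sampling parameter $H(B|O)=\delta_3+h_1$, rates $(0,\alpha,\alpha)$, and $B$ small. Conditions (a) and (d) are immediate. For (b), $H(Y|O)-\alpha\le\delta_1+h_2+k=u+h_2$ and $H(Z|O)-\alpha\le u+h_3$. The left side of (c) is $h+\delta_1+\delta_3-g_3-2\alpha\ge u+h-1-\alpha$. So we are done in this case.

Assume from now on that
\begin{equation}\label{eq:spread}
I(B;Y|O)\ge k+\alpha.
\end{equation}
Consider the frame $(O,B,X,Y,Z)$ with parameters $u,k$, all three coordinates large, and
\[
r_Y=r_Z=0,\qquad r_X=H(XYZ|OB)-h-\delta_1+1+\alpha\ge\alpha.
\]
In the rest of the proof, $n_V$ and $J_V$ refer to this choice. Condition (a) holds because $k\le I(B;Y|O)\le H(B|O)\le1+h_1$. Condition (c) holds with equality. Condition (b) is immediate for $Y$ and $Z$, and Claim~\ref{clm:wheel} gives
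\[
n_X\le H(X|O)-r_X\le h_1+\delta_1+\delta_2+2\delta_3-1-\alpha-g_2\le u+h_1.
\]

Only (d), for $U\in\{Y,Z\}$, can fail. Its second inequality holds for $U=Y$, by~\eqref{eq:J} and~\eqref{eq:spread}. Its first inequality holds for $V=Y$, because $N(v)\cap N(b)$ has exponent $h_3\le1-\alpha+(h_1+h_3)/2\le J_Y$. It holds for $V=Z$ in the same way. Put
\begin{equation}\label{eq:theta}
\theta=k+\alpha-I(B;Z|O)=3-\sigma-\gamma-2g_3\le1-\alpha-\sigma.
\end{equation}
A tuple can violate (d) only through one of the following five inequalities:
\begin{align}
\lg|N(X)\cap[U|O,B]|&>J_X,&&U\in\{Y,Z\},\label{eq:F1}\\
\lg|N(V)\cap[Z|O]|&>J_V+\alpha-\theta,&&V\in\{X,Y,Z\}.\label{eq:F2}
\end{align}
If at least half of the tuples satisfy none of them, restrict to those tuples. The entropies are unchanged and the sets in (d) only shrink, so Lemma~\ref{lem:extract} applies. Otherwise, restrict to a constant fraction of the tuples that all satisfy the same inequality. In the two claims below, which finish the proof, bracketed sets are those from before this restriction.

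\begin{claim}
If all tuples satisfy~\eqref{eq:F1} for the same $U$, then $G$ has an extractable set.
\end{claim}

\begin{proof}
The argument is symmetric in types $2$ and $3$, so say $U=Y$. Extend by $Y^*$ from a subset of $N(X)\cap[Y|O,B]$ of exponent $J_X$. Then extend by $Z^*$, ranging over all vertices that complete $(B,Y^*)$ to a base triangle. Let $J=H(Y^*|BX)$, so that $J_X\le J\le H(Y^*|X)\le D_1$. From~\eqref{eq:J}, and from $n_X\le H(X|B)+k-\alpha$ with $H(X|B)=H(B|X)$, we get
\begin{equation}\label{eq:F1bounds}
1+h_1+2J\ge h+3-2\alpha,\qquad H(B|X)+2J\ge h+2+\delta_1-\alpha.
\end{equation}

Apply Lemma~\ref{lem:extract} to the frame $(X,Y^*,Y^*,B,Z^*)$, with $2-\alpha$ in place of $u$. Use sampling parameter $H(Y^*|X)\le D_1\le1+h_2$ and rates
\[
0,\qquad\max\{0,\,H(B|X)-1-h_1\},\qquad\alpha+D_1-J.
\]
Both $Y^*$ and $B$ can be declared small, so (d) holds. For (a),
\[
H(B|XY^*)\ge H(B|X)+J-D_1\ge H(B|X)+2J-2D_1\ge h_1+1-\alpha.
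\]
Hence the new frame has $\Delta=\delta_2+h_1-H(B|XY^*)\le\alpha\le1-\sigma$, as needed. Condition (b) follows from
\[
H(Z^*|X)\le H(Z^*|Y^*)+I(B;Y^*|X)+I(Z^*;Y^*|BX)\le(\delta_2+h_3)+(D_1-J)+\delta_1.
\]
The left side of (c) is $\min\{H(B|X),1+h_1\}+2J+h_3-D_1-\alpha$. Both bounds in~\eqref{eq:F1bounds} are at least $h+2$, and $D_1\le1+h_3$. So this is at least $h+1-\alpha$.
\end{proof}

\begin{claim}
If all tuples satisfy~\eqref{eq:F2} for the same $V$, then $G$ has an extractable set.
\end{claim}

\begin{proof}
Extend by a triple $(B^*,C^*,Z^*)$ as follows. Take $Z^*$ from a subset of $N(V)\cap[Z|O]$ of exponent $J_V+\alpha-\theta$. Take $(B^*,C^*)$ from the values of $(B,C)$ that occur with the given value of $O$ and with $Z=Z^*$. The latter set has exponent $H(BC|OZ)=\ell_3-\gamma$. Thus $H(B^*C^*|OVZ^*)=\ell_3-\gamma$.

The list $(V,Z^*,O,B^*,C^*)$ is a frame, since $V$ reaches $O$ through $B$ if $V\in\{Y,Z\}$, and through $C$ if $V=X$. Let $J=H(Z^*|OV)\ge J_V+\alpha-\theta$. By~\eqref{eq:J}, $D_V-\theta\le J\le H(Z^*|V)\le D_V$, so $I(O;Z^*|V)\le\theta$. We next show that
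\begin{equation}\label{eq:star}
H(O|V)+J\ge\gamma+h_3-\theta+\max\{D_V,\ h_3+\delta_1+\delta_2-1\}.
\end{equation}
If $V=Z$, then $H(O|V)=\gamma+h_3$ and $J+\theta\ge1+(h_1+h_2)/2$. The last quantity is at least both terms of the maximum, by~\eqref{eq:basic}.

If $V\in\{X,Y\}$, the maximum is $D_V$, because $D_V\ge\delta_V+h_3$. Also $n_V\le H(V|O)-\alpha$, by $r_X\ge\alpha$ or by~\eqref{eq:spread}. Hence $2J\ge u+\alpha+h+2-H(V|O)-2\theta$. Using $H(O|V)-H(V|O)=\ell_V-\ell_3$ and $u+\alpha=\gamma+\theta+g_3$, we obtain
\[
H(O|V)+J-D_V\ge H(O|V)+2J-2D_V\ge u+\alpha+h+1-\ell_3-2\theta\ge\gamma+h_3-\theta.
\]
This proves~\eqref{eq:star}.

It follows that $H(O|VZ^*)\ge\gamma+h_3-\theta$. Together with $I(O;Z^*|V)\le\theta$, this gives
\begin{equation}\label{eq:new}
H(OB^*C^*|VZ^*)\ge h+\delta_3-\theta,\qquad H(O|V)-H(OB^*C^*|VZ^*)\le\theta+\gamma-\ell_3\le3-\ell_3.
\end{equation}
Since $H(O|B^*C^*)\le h_3$, the new frame has $\Delta\le\theta$. By~\eqref{eq:theta}, we may therefore use $2$ in place of $u$ in Lemma~\ref{lem:extract}. Let $M^*=I(Z^*;B^*C^*|V)$ and $k^*=2+\alpha-\delta_3\le2\le1+h_3$.

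\emph{Suppose $M^*\ge k^*$.} Use the frame $(V,Z^*,O,B^*,C^*)$ with sampling parameter $k^*$ and rates $(r,\alpha,\alpha)$, where
\[
r=H(OB^*C^*|VZ^*)+k^*-h-1-\alpha\ge1-\theta\ge\alpha.
\]
Then (a), (c), and (d) hold. For (b), \eqref{eq:new} gives $H(O|V)-r\le2+h_3$. Also $H(B^*|Z^*)+k^*-\alpha\le2+h_1$, and similarly for $C^*$.

\emph{Suppose $M^*<k^*$.} Use the frame $(V,Z^*,Z^*,B^*,C^*)$ with sampling parameter $\min\{H(Z^*|V),1+h_3\}$, rates $(0,\alpha,\alpha)$, and $Z^*$ small. Then (a) and (d) hold. For (b), $H(B^*|V)-\alpha\le\delta_3+h_1+M^*-\alpha\le2+h_1$, and similarly for $C^*$. If the sampling parameter is $1+h_3$, the left side of (c) is at least $h+1+\delta_3-\theta-2\alpha$. Otherwise, by~\eqref{eq:star}, it is
\[
H(Z^*B^*C^*|V)-2\alpha\ge H(O|V)+J+(\ell_3-\gamma)-h_3-2\alpha\ge h+2-\sigma-\theta-2\alpha.
\]
Both bounds are at least $h+1-\alpha$, by~\eqref{eq:theta} and $\delta_3\ge1-\sigma$.
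\end{proof}

This proves Theorem~\ref{thm:single}.

\subsection{From one set to a family}

\begin{proof}[Proof of Result~\ref{res:main}]
As long as at least $t(G)/2$ triangles remain, the remaining induced subgraph is $\eps/2$-triangle dense. Take an extractable set $S$ in it and delete its vertices. The set has radius at most $2$, and its edge and triangle densities are $\tOm(\eps^{3-\alpha})$. Its deletion removes at most $\vol(S)$ triangles, with the volume computed in the current graph, and $t(S)=\tOm(\eps^{2+\alpha})\vol(S)$. When the process stops, at least $t(G)/2$ triangles have been removed. So the extracted sets have coverage $\tOm(\eps^{2+\alpha})$.
\end{proof}

\section{Triangle-dense graphs: the extremal examples}\label{sec:lower}

Our examples are random induced subgraphs of a graph in which many pairs of vertices have exactly one common neighbor. Deleting vertices thins out the balls of radius $2$, while the triangle density stays essentially the same.

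\subsection{Sampling a sparse graph}

Call a bipartite graph \emph{$(\beta,\lambda)$-sparse} if $e(A,B)\le\beta|A||B|+\lambda(|A|+|B|)$ for all sets $A,B$ on opposite sides.

\begin{lemma}\label{lem:sample}
Take a $(\beta,\lambda)$-sparse graph on at most $N$ vertices, and keep each vertex independently with probability $p$. With probability $1-O(N^{-2})$, the result is $(O(\beta),O(p\lambda+\log^3N))$-sparse.
\end{lemma}

\begin{proof}
Suppose more generally that $e(A,B)\le\beta|A||B|+\lambda|A|+\mu|B|$ always holds. Let $U$ be a $p$-random subset of the left side. We show that with probability $1-O(N^{-2})$, all $A\subseteq U$ and all $B$ satisfy
\[
e(A,B)=O\big(\beta|A||B|+(\lambda+\log N)|A|+(p\mu+\log^3N)|B|\big).
\]
Applying this to each side in turn proves the lemma.

Let $|B|=m$, and let $R_r$ be the set of left vertices with at least $r$ neighbors in $B$. Put $r_0=8(\beta m+\lambda)+K\log N$ for a large constant $K$. The hypothesis gives $e(R_{r_0/4},B)\le\frac12e(R_{r_0/4},B)+\mu m$, so $e(R_{r_0/4},B)\le2\mu m$.

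For each $r=2^ir_0\le m$ with $i\ge0$, sample $B$ at rate $K\log N/r$. By the Chernoff bound, some sample $B_0$ of size $O(m\log N/r)$ has the following property: the set $R(B_0)$ of vertices with at least $(K/2)\log N$ neighbors in $B_0$ satisfies $R_r\subseteq R(B_0)\subseteq R_{r/4}$. There are only $\exp(O(m\log^2N/r))$ candidates for $B_0$. By Chernoff and a union bound over $m,r,B_0$, with the required probability all candidates satisfy
\[
|R(B_0)\cap U|\le2p|R(B_0)|+O(m\log^2N/r).
\]
In that event,
\[
e(A,B)\le r_0|A|+\sum_r2r|R_r\cap U|\le r_0|A|+4p\sum_rr|R_{r/4}|+O(m\log^3N).
\]
The last sum is at most $8e(R_{r_0/4},B)\le16\mu m$.
\end{proof}

\subsection{The triality graph}

Let $q$ be a large prime, and equip $\mathbb F_q^8$ with the quadratic form $x_1x_2+x_3x_4+x_5x_6+x_7x_8$. Subspaces of dimensions $1,2,3,4$ on which the form vanishes are called \emph{points}, \emph{lines}, \emph{planes}, and \emph{solids}. The solids fall into two families. Each plane lies in exactly one solid of each family, and each line lies in $q+1$ solids of each family.

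Let $\Gamma$ be the tripartite graph on the points and the two families of solids. A point is adjacent to the solids that contain it, and two solids are adjacent if they meet in a plane. We use the following standard facts~\cite{Tits,BVM}.
\begin{itemize}
\item By triality, $\Gamma$ has a vertex-transitive group of automorphisms that permute the parts. Each part has $(q^3+1)(q^3+q^2+q+1)$ vertices.
\item Each neighborhood induces the point-plane incidence graph of $PG(3,q)$. This graph has sides of size $q^3+q^2+q+1$, degree $q^2+q+1$, and second singular value $q$.
\item The collinearity graph on the points has nontrivial eigenvalues $q^3-1$ and $-q^2-1$.
\end{itemize}
Two distinct points lie in $q+1$ common solids of a given family if they are collinear, and in none otherwise. So the graph between two parts of $\Gamma$ has squared second singular value $(q^3+q^2+q+1)+(q+1)(q^3-1)=q^2(q+1)^2$. By the expander mixing lemma, this graph is $(q^{-3},q^2)$-sparse, and each neighborhood is $(q^{-1},q)$-sparse.

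Let $p\ge K\log q/q$ for a large constant $K$. Let each vertex \emph{survive} independently with probability $p$, and let $G$ be the graph induced on the $n$ survivors. By the Chernoff bound, with probability $1-o(1)$:
\begin{itemize}
\item each vertex of $\Gamma$ has $\Theta(pq^3)$ surviving neighbors;
\item the ends of each edge have $\Theta(pq^2)$ surviving common neighbors;
\item each line is incident with $O(pq)$ surviving points and solids.
\end{itemize}
Thus $t(G)=\Theta(p^2q^5n)$ and $w(G)=\Theta(p^2q^6n)$, and the triangle density is $\Theta(1/q)$.

Fix a point $o$. The events used below fail with probability $o(q^{-6})$. By transitivity and a union bound, our conclusions will hold for every center in all three parts.

A solid $y\not\ni o$ has exactly one common neighbor with $o$ in $\Gamma$, namely $c(y)=\langle o,y\cap o^\perp\rangle$. Let $\Gamma_o$ be the bipartite graph induced on the solids $y\not\ni o$ for which $c(y)$ survives. Let $G_o$ be its subgraph on the surviving vertices.

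Suppose that $y,z$ are adjacent in $\Gamma_o$. The plane $y\cap z$ is not inside $o^\perp$, since otherwise $\langle o,y\cap z\rangle$ would be a third solid containing it. So $m=y\cap z\cap o^\perp$ is a line. The solids $c(y),c(z)$ meet in the plane $\langle o,m\rangle$, and $y$ and $z$ both meet this plane in $m$.

\begin{claim}\label{clm:ball}
If every vertex of $S\subseteq V(G)$ is within two hops of $o$ in $G$, then
\[
t(S)=O\big(pq^2|S|+pq\cdot e_{G_o}(S)\big).
\]
The maximum degree of $G_o$ is $O(p^2q^3)$.
\end{claim}

\begin{proof}
Consider a triangle in $S$ with point $x$ and solids $y,z$. Note that $x\subseteq o^\perp$. If $x=o$, each $y$ leaves $O(pq^2)$ choices of $z$. If $x\ne o$ and both solids contain $o$, they contain the line $\langle o,x\rangle$. So each $x$ leaves $O(p^2q^2)$ choices. If only $z$ contains $o$, then $z=c(y)$, and each $y$ leaves $O(pq^2)$ choices of $x$. The case of $y$ is symmetric. If neither solid contains $o$, then $yz$ is an edge of $G_o$, and $x$ is one of the $O(pq)$ survivors on its line $m$.

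For the degree of $y$, there are $O(pq^2)$ choices of $c(z)$, as it is a surviving common neighbor of $o$ and $c(y)$. This choice determines $m$, which lies in $O(pq)$ surviving solids $z$.
\end{proof}

\begin{claim}\label{clm:sparse}
If $p=q^{-1/2}$, then $G_o$ is $(O(q^{-3}),O(q))$-sparse with probability $1-o(q^{-6})$.
\end{claim}

\begin{proof}
First reveal which neighbors of $o$ survive; this determines $\Gamma_o$. By Lemma~\ref{lem:sample} with $N=q^7$, these survivors induce an $(O(q^{-1}),O(pq))$-sparse graph. We show that $\Gamma_o$ is $(O(q^{-3}),O(pq^2))$-sparse. Revealing the other solids and applying Lemma~\ref{lem:sample} again then proves the claim.

Take sets $A,B$ on opposite sides of $\Gamma_o$. Let $A_c=\{y\in A:c(y)=c\}$, and let $A_c(m)$ count the members of $A_c$ that contain the line $m$. Use the same notation for $B$. Then
\begin{equation}\label{eq:sum}
e(A,B)\le\sum_{c\sim c'}\sum_mA_c(m)B_{c'}(m).
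\end{equation}
Here $c,c'$ are adjacent surviving neighbors of $o$, and $m$ ranges over the $q^2$ lines of $c\cap c'$ that avoid $o$.

Write $c=o\oplus E$ with $\dim E=3$. The map $y\mapsto y\cap c$ identifies the solids having $c(y)=c$ with the planes of $c$ that avoid $o$. These planes are the graphs of the $q^3$ linear functionals $\phi$ on $E$. Similarly, the lines $m$ correspond to the restrictions of $\phi$ to $E\cap c'$. Put $\widehat A_c(\xi)=\sum_{\phi\in A_c}e^{2\pi i\phi(\xi)/q}$. Parseval's identity gives
\[
\sum_m\Big(A_c(m)-\frac{|A_c|}{q^2}\Big)^2=q^{-2}\sum_{0\ne\xi\in E\cap c'}|\widehat A_c(\xi)|^2,\qquad\sum_{\xi\in E}|\widehat A_c(\xi)|^2=q^3|A_c|.
\]
Each line $\langle o,\xi\rangle$ lies in $O(pq)$ surviving solids $c'$. So the squared deviations, summed over $c,c',m$, total $O(pq^2|A|)$. The same holds for $B$. By Cauchy--Schwarz, \eqref{eq:sum} is at most
\[
q^4\sum_{c\sim c'}\frac{|A_c|}{q^3}\cdot\frac{|B_{c'}|}{q^3}+O\big(pq^2\sqrt{|A||B|}\big).
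\]
A sparseness inequality extends to vertex weights in $[0,1]$, by taking expectations over random sets. Applying it to the surviving neighbors of $o$ bounds the first term by $O(q^{-3}|A||B|+pq^2(|A|+|B|))$.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:lower}]
Choose a prime $q=\Theta(1/\eps)$ so that $G$ is $\eps$-triangle dense.

For (i), take $p=q^{-1/2}$, so that $t(G)=\Theta(q^4n)$. Lemma~\ref{lem:sample}, applied to each pair of parts, gives $e(S)=O(q^{-3}|S|^2+q^{3/2}|S|)$ for all $S$. If $S$ has edge density at least $\rho\ge C\eps^3$, with $C$ large, it follows that $|S|=O(q^{3/2}/\rho)$. If $S$ also has radius at most $2$, then Claims~\ref{clm:ball} and~\ref{clm:sparse} give
\[
t(S)=O\big(q^{3/2}|S|+q^{-5/2}|S|^2\big)=O\Big(q^{3/2}+\frac1{q\rho}\Big)|S|.
\]
Summing over disjoint sets, the coverage is $O(q^{-5/2}+q^{-5}/\rho)$.

For (ii), take $p=K\log q/q$. Claim~\ref{clm:ball} gives $t(S)=O(p^3q^4|S|)$ for every set of radius at most $2$. So the coverage is $O(p/q)=O(q^{-2}\log q)$.
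\end{proof}

\section{Conclusions}

The optimal exponent in the decomposition theorem for triangle-dense graphs is $5/2$. If the cluster density is allowed to fall to about $\eps^3$, the coverage rises to about $\eps^2$, and it cannot rise further. Several questions remain open.

\begin{enumerate}
\item Can the logarithmic factors in Result~\ref{res:main} be removed? They come only from flattening.
\item What is the best coverage when the required density is much larger than $\eps^{5/2}$?
\item The proof of Result~\ref{res:lower} depends on the radius being $2$. Does a larger constant radius permit a smaller exponent?
\item Can a family as good as that of Result~\ref{res:main} be found in time nearly linear in the number of wedges?
\end{enumerate}

\end{document}
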